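\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,latexsym,enumerate}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
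\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[A tree alternative between $S_n$ and $H_n^+$]{A tree alternative for quantum groups between $S_n$ and $H_n^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 8$ and let $S_n\subseteq G\subseteq H_n^+$ be a compact matrix quantum group whose squared coordinates commute. We prove that either $G$ is group-theoretical, or its representation on the reduced words of any given length is irreducible. In the second case the main character obeys the Kesten bound $2\sqrt{n-1}$ of the regular tree. This classifies all such $G$ which are finite or coamenable. We also classify the quantum groups between $S_n$ and $H_n^+$ in which every monomial in the coordinates is a partial isometry. Those which are not group-theoretical correspond to closed automorphism groups of the tree.
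\end{abstract}

\maketitle

\section*{Introduction}

The free hyperoctahedral quantum group $H_n^+$ was constructed in 2007 by Banica, Bichon and Collins \cite{BBC07}. In 2009, Banica and Speicher \cite{BS09} began to study the quantum groups $S_n\subseteq G\subseteq O_n^+$ through set partitions, and in 2016 Raum and Weber \cite{RW16} finished the classification of the easy ones. All but countably many of these are \emph{group-theoretical}, that is, the squares $u_{ij}^2$ of their coordinates are central projections. Easy or not, a group-theoretical quantum group containing $S_n$ has the form $C^*(W/N)\Join C(S_n)$, where $W=\ZZ_2^{*n}$ and $N$ is an $S_n$-invariant normal subgroup \cite{RW15}. Its intertwiner spaces were found by Maaßen \cite{Ma20}, as a step towards Banica's problem \cite{Ba21} of describing all quantum groups $S_n\subseteq G\subseteq H_n^+$.

For any such $G$, the elements $u_{ij}^2$ generate a quantum permutation group $S_n\subseteq\bar G\subseteq S_n^+$. The maximality conjecture predicts that $\bar G$ is $S_n$ or $S_n^+$, see \cite{Mc26}. We do not address this conjecture. Our subject is the case $\bar G=S_n$, in which the $u_{ij}^2$ commute. It includes the group-theoretical quantum groups and every hyperoctahedral easy quantum group except $H_n^+$.

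A group-theoretical quantum group arises by replacing the Cayley tree of $W$ with a quotient. We show that in all other cases the tree survives intact. Let $u^{(k)}$ be the subrepresentation of $u^{\ot k}$ spanned by the reduced words of length $k$, which has dimension $n(n-1)^{k-1}$. Let $\|\chi\|$ be the norm of $\chi=\sum_i u_{ii}$ in the reduced C*-algebra.

\begin{theoremintro}[Theorem \ref{thm:irr}, Theorem \ref{thm:kesten}]\label{A}
Let $n\geq 8$ and let $S_n\subseteq G\subseteq H_n^+$ with $\bar G=S_n$. Then exactly one of the following holds.
\begin{enumerate}
\item $G$ is group-theoretical.
\item The representation $u^{(k)}$ is irreducible for every $k\geq 1$.
\end{enumerate}
In the second case $\|\chi\|\leq 2\sqrt{n-1}$.
\end{theoremintro}

There is no restriction on $k$ in terms of $n$, and the bound on $\|\chi\|$ is attained. As a consequence, the list of Raum--Weber and Maaßen already contains all the finite and all the coamenable examples.

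\begin{theoremintro}[Corollary \ref{cor:amenable}]\label{B}
Let $n\geq 8$ and let $S_n\subseteq G\subseteq H_n^+$ with $\bar G\in\{S_n,S_n^+\}$. Then $G$ is finite, respectively coamenable, if and only if $C(G)\cong C^*(W/N)\Join C(S_n)$ with $W/N$ finite, respectively amenable.
\end{theoremintro}

In a group-theoretical quantum group every monomial in the $u_{ij}$ is a partial isometry. Theorem \ref{A} lets us solve Banica's problem for the whole class defined by this property. Let $T$ be the Cayley tree of $W$.

\begin{theoremintro}[Theorem \ref{thm:tree}]\label{C}
Let $n\geq 8$ and let $S_n\subseteq G\subseteq H_n^+$ be such that all monomials in the $u_{ij}$ are partial isometries. Then either $G$ is group-theoretical, or $C(G)\cong C(L_e)\rtimes W$ for a unique closed group $W\rtimes S_n\subsetneq L\subseteq\Aut(T)$, where $L_e$ is the stabiliser of the root. Every such $L$ occurs and acts $2$-transitively on the boundary of $T$.
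\end{theoremintro}

Groups of this kind have been listed up to conjugacy by Radu \cite{Ra17}. We do not obtain a list of all quantum groups in case (2) of Theorem \ref{A}. Example \ref{ex:wild} shows that there are uncountably many.

Theorem \ref{A} is modelled on the work of Trofimov--Weiss \cite{TW95} and Burger--Mozes \cite{BM00} on groups acting on trees with large local action. A quantum group need not have stabilisers of paths, so we work with copies of the tensor category $\Rep(S_{n-1})$ and construct bimodules which replace these stabilisers. The idea of examining alternating words of minimal length comes from the theory of composed subfactors, where it has been applied to the Fibonacci category \cite{IMP16,Li15}; see also \cite{HL26}.

Section 1 sets up the bimodules. Section 2 studies the relative position of two copies of $\Rep(S_{n-1})$. Theorems \ref{A} and \ref{B} are proved in Section 3 and Theorem \ref{C} in Section 4. Section 5 gives examples.

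\section{Quantum subgroups of $H_n^+$ and their bimodules}

We fix notation and express the representations $u^{(k)}$ through bimodules.

\subsection{Quantum subgroups of $H_n^+$}
A compact matrix quantum group $G$ is identified with its Hopf *-algebra $\cO(G)$, and $C(G)$ denotes the maximal completion.

\begin{definition}[{\cite{BBC07}}]
The algebra $\cO(H_n^+)$ is the universal *-algebra generated by the self-adjoint entries of an orthogonal matrix $u=(u_{ij})$ subject to $u_{ij}u_{ik}=0=u_{ji}u_{ki}$ for $j\neq k$.
\end{definition}

Throughout, $S_n\subseteq G\subseteq H_n^+$. The matrix $p=(p_{ij})=(u_{ij}^2)$ is a magic unitary and a representation of $G$. Its entries generate the Hopf subalgebra $\cO(\bar G)$. The elements $a_i=\sum_ju_{ij}$ are self-adjoint unitaries with $u_{ij}=p_{ij}a_i=a_ip_{ij}$.

A multi-index $(i_1,\dots,i_k)$ is \emph{reduced} if consecutive entries differ. The defining relations show that the vectors $e_{i_1}\ot\dots\ot e_{i_k}$ with reduced index span a subrepresentation $u^{(k)}$ of $u^{\ot k}$.

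\subsection{Bimodules}
We work with the bimodules in $\Rep(G)$ over indecomposable Q-systems, see \cite{BKLR15,CHJP22}. An $A$-$B$-bimodule \emph{starts} at $A$ and \emph{ends} at $B$. Relative tensor products are written by juxtaposition, and $x\subseteq y$ means that $x$ is isomorphic to a summand of $y$. A \emph{subcategory} at $A$ is a full subcategory of the $A$-$A$-bimodules which is closed under products, duals, sums and summands. We use the following standard facts.

\begin{enumerate}[(K1)]
\item Bimodules are semisimple, have duals $\bar x$ and satisfy Frobenius reciprocity. There is an additive and multiplicative dimension $d$ with $d(\bar x)=d(x)$, which extends the ordinary dimension on $\Rep(G)$. For $x\ne 0$ we have $d(x)\geq1$, with equality if and only if $x$ is invertible.
\item Every connected Q-system in the $A$-$A$-bimodules has the form $f\bar f$ with $f$ irreducible. If $z$ is irreducible and starts at $A$, the part of $z\bar z$ lying in a given subcategory at $A$ is a Q-system. If this part is isomorphic to $f\bar f$, then $z\cong fz_1$ for some $z_1$.
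\end{enumerate}

Since $\End(xy)\cong\Hom(\bar xx,y\bar y)$, a product of irreducibles $x,y$ is irreducible exactly when $\bar xx$ and $y\bar y$ have no non-trivial summand in common.

\begin{lemma}\label{lem:powers}
Suppose that $d(y)>1$ and that all powers of $y$ are irreducible. Then no irreducible $z$ satisfies $z\subseteq yz$.
\end{lemma}

\begin{proof}
Otherwise $z\subseteq y^Nz$, and hence $y^N\subseteq z\bar z$, for all $N$. But $d(y^N)$ is unbounded.
\end{proof}

\subsection{The vertex and the edge}
Let $D$ be the Q-system $\CC^n$ with pointwise product and representation $p$. Let $\iota$ be $D$ viewed as a $\CC$-$D$-bimodule. Then $\iota\bar\iota\cong p$ and $\bar\iota\iota\cong D\ot D=\one\oplus X$, where $X$ is spanned by the $e_i\ot e_j$ with $i\neq j$.

Pointwise multiplication gives intertwiners $p\ot u\to u$, $u\ot p\to u$ and $u\ot u\to p$. So $\CC^n$ with the representation $u$ is a $D$-$D$-bimodule $\theta$ with $\theta^2\cong\one$, and
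\begin{equation}\label{eq:uk}
u\cong\iota\theta\bar\iota,\qquad u^{(k)}\cong\iota\,\theta(X\theta)^{k-1}\,\bar\iota .
\end{equation}

Assume now that $\bar G=S_n$, and put $m=n-1\geq7$. The $D$-$D$-bimodules in $\Rep(\bar G)$ form a subcategory $\cL$, namely the $S_n$-equivariant vector bundles on $\{1,\dots,n\}^2$. This description gives the following.

\begin{enumerate}[(L1)]
\item The bundles on the diagonal form a subcategory $\cA\simeq\Rep(S_m)$. Every other irreducible object of $\cL$ has dimension divisible by $m$. The object $X$ is irreducible and self-dual with $d(X)=m$.
\item Let $\alpha\in\cA$ correspond to the partition $[m-1,1]$. Every non-invertible irreducible $y\in\cL$ has a power containing $\alpha$. Indeed, $y$ is faithful if $y\in\cA$, and $\alpha\subseteq y^2$ otherwise. The only invertible summand of $X^2$ is $\one$.
\item $X\bar\iota$ is the sum of $\bar\iota$ and one further irreducible bimodule.
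\item Restriction to $S_n\subseteq G$ is the identity on $\cL$ and sends $\theta$ to $\one$.
\end{enumerate}

\section{Pairs of copies of $\Rep(S_m)$}

This section contains the main tools. We keep the assumption $m\geq 7$.

\subsection{Pieces and links}

\begin{definition}[Piece]
A \emph{piece} is a subcategory together with a unitary monoidal equivalence to $\Rep(S_m)$. Its irreducible objects are self-dual and labelled by partitions of $m$. The object labelled $[m-1,1]$ is called \emph{standard}. We write $\alpha,\beta,\gamma,\phi$ for the standard objects of pieces $\cA,\cB,\cC,\cF$. An irreducible object of a piece is \emph{good} if it is not invertible and its partition differs from the transposed one.
\end{definition}

The good objects are those which restrict to a non-trivial irreducible representation of $A_m$. Examples are $[m-1,1]$ and $[m-2,2]$, which have different dimensions. A non-invertible irreducible object generates its piece. Its dimension is at least $m-1$, with equality only for $[m-1,1]$ and its transpose.

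If $x$ is good, the only invertible summand of $x^2$ is $\one$. This has the following consequence, and likewise for products in the other order.

\begin{enumerate}[(P)]
\item If $x$ is a good object of a piece $\cB$, and $y$ is irreducible with $y\bar y$ in a subcategory not containing $\cB$, then $xy$ is irreducible.
\end{enumerate}

\begin{definition}[Link]
Let $z$ be an irreducible bimodule, and let $\cB$ and $\cC$ be pieces at its start and its end. We call $z$ \emph{transverse} to $(\cB,\cC)$ if $xz$ and $zy$ are irreducible for all good $x\in\cB$ and $y\in\cC$. We say that $z$ \emph{links} $\cB$ to $\cC$ if, in addition, $xz\cong zx'$ whenever $x\in\cB$ and $x'\in\cC$ have the same label.
\end{definition}

In that case $\bar z$ links $\cC$ to $\cB$, and $z\subseteq xzx'$. In particular $\beta z\gamma$ is reducible.

\begin{lemma}\label{lem:goursat}
If $z$ is transverse to $(\cB,\cC)$, then either $z$ links $\cB$ to $\cC$, or $xzy$ is irreducible for all good $x\in\cB$ and $y\in\cC$.
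\end{lemma}

\begin{proof}
We first show that $\Hom(z,\rho z)=0$ for every non-invertible irreducible $\rho\in\cB$. If $\rho$ is good, then $\rho z$ is irreducible and larger than $z$. Otherwise $\rho$ equals its transpose. Move a box from its last row to its first row and call the result $\lambda$. Then $\rho\subseteq\lambda\beta$. The first row of $\lambda$ is longer than its first column and has at most $(m+3)/2\leq m-2$ boxes. So $\lambda$ is good and $d(\lambda)>d(\beta)$. Hence $\Hom(z,\lambda\beta z)\cong\Hom(\lambda z,\beta z)=0$, as required.

The summands of the objects $xzy$ with $x\in\cB$, $y\in\cC$ form an indecomposable module category over $\Rep(S_m\times S_m)$. By \cite{Os03}, it is the category of projective representations of a subgroup $H\leq S_m\times S_m$ with a fixed cocycle. Thus $z$ corresponds to an irreducible projective representation $Z$, and $xzy$ corresponds to $(x\boxtimes y)|_H\ot Z$.

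Let $H_1,H_2$ be the two projections of $H$. Put $N_2=H\cap(1\times S_m)$ and $E=\End(Z)^{N_2}$. Then
\[
\Hom(z,\rho z)\cong\Hom_{S_m}\bigl(\Ind_{H_1}^{S_m}E,\rho\bigr).
\]
By the first paragraph, $A_m$ acts trivially on the induced representation. Hence $A_m\leq H_1$, and $A_m$ acts trivially on $E$. By symmetry $A_m\leq H_2$. Goursat's lemma leaves two cases.

In the first case, $H$ is the graph of an isomorphism $H_1\to H_2$. Since $m\neq6$, this is conjugation by an element of $S_m$. So $x\boxtimes 1$ and $1\boxtimes x$ have isomorphic restrictions to $H$, and $z$ links $\cB$ to $\cC$.

In the second case, $A_m\times A_m\leq H$. The operators by which $A_m\times1$ acts on $Z$ commute with those of $N_2$, because the commutators form a bicharacter and $A_m$ is perfect. They therefore lie in $E$, and so they commute with each other. As $A_m$ is perfect, they are scalars. The same holds for $1\times A_m$. For good $x$ and $y$, the representation $x\boxtimes y$ is irreducible on $A_m\times A_m$. Hence $\End_H((x\boxtimes y)\ot Z)\cong\End_H(Z)=\CC$.
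\end{proof}

Taking $z=\one$ shows that the labels in a piece do not depend on the chosen equivalence.

\begin{definition}
Two distinct pieces $\cB,\cF$ at the same Q-system \emph{commute} if $\beta\phi\cong\phi\beta$.
\end{definition}

\begin{lemma}\label{lem:pair}
If two distinct pieces $\cB,\cF$ at the same Q-system do not commute, then every alternating product of good objects of $\cB$ and $\cF$ is irreducible.
\end{lemma}

\begin{proof}
Call such products words. By (P), words of length $2$ are irreducible. Suppose that all words of length at most $r$ are irreducible, but some word of length $r+1$ is not. A word $w$ of length $r-1$ is transverse to the pair formed by the piece not containing its first letter and the piece not containing its last letter. Call $w$ a link if it links these pieces. By Lemma \ref{lem:goursat}, the middle part of any reducible word of length $r+1$ is a link. In particular a link $w=y_1\cdots y_{r-1}$ exists.

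Let $x$ be any good object of the piece not containing $y_1$. Then $xw\cong wx'$, so the word
\[
c=x\,y_1\cdots y_{r-1}\,x'\,y_{r-1}\cdots y_1
\]
of length $2r$ contains $\one$. So do its cyclic rotations, which are again alternating. We draw two conclusions.

First, any $r$ cyclically consecutive letters of $c$ have an irreducible product, dual to the product of the other $r$ letters. All these products therefore have dimension $d(c)^{1/2}$. Comparing neighbouring products, we see that opposite letters of $c$ have equal dimensions. Thus \emph{the first and the last letter of a link have the same dimension}.

Second, the product of any $r+1$ consecutive letters contains the dual of the product of the other $r-1$, which has smaller dimension. So it is reducible. Thus \emph{any $r-1$ consecutive letters of $c$ form a link}.

If $r\geq3$, then $xy_1\cdots y_{r-2}$ is a link, and so $d(x)=d(y_{r-2})$. This is absurd, because $x$ can be either $[m-1,1]$ or $[m-2,2]$. Hence $r=2$. Taking $x$ standard, we find that the standard object of one piece links the other piece to itself. So $\beta\phi\cong\phi\beta$, contrary to the hypothesis.
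\end{proof}

\subsection{Markings}

\begin{definition}[Marking]
A \emph{marking} of a piece $\cF$ is a bimodule $f$ with $f\bar f\cong\one\oplus\phi$.
\end{definition}

In $\Rep(S_m)$, the maps $\phi\ot\phi\to\one$ and $\phi\ot\phi\to\phi$ are unique up to scalars and symmetric. So the only Q-system structure on $\one\oplus\phi$ is the commutative algebra $\CC^m$. By (K2), every piece has a marking, and every marking has the fusion rules of the inclusion $S_{m-1}\leq S_m$. This gives the following.

\begin{enumerate}[(M1)]
\item $f$ is irreducible with $d(f)=\sqrt m$, and $\bar ff\cong\one\oplus X_f$ with $X_f$ irreducible of dimension $m-1$. Moreover $\phi f\cong fX_f\cong f\oplus g$ with $g$ irreducible of dimension $(m-2)\sqrt m$.
\item $X_f$ lies in a subcategory equivalent to the $S_m$-equivariant bundles on $\{1,\dots,m\}^2$. This subcategory has global dimension $m!$ and an irreducible object of dimension $m-2$, so it contains no piece. By (P), $X_f$ is transverse to every pair of pieces at the end of $f$.
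\end{enumerate}

\begin{lemma}\label{lem:descent}
Let $f\bar f\cong\one\oplus y$ and $yf\cong f\oplus g$, where $y$ and $g$ are irreducible and $d(y)>1$. Let $\cB$ be a piece not contained in the subcategory generated by $y$, and suppose that $\beta y\cong y\beta$. Then $\bar f\beta f\cong\beta'\oplus\beta''$ with irreducible summands, where $f\beta'\cong\beta f$.
\end{lemma}

\begin{proof}
By (P), the bimodules $\beta y$, $\beta f$ and $\beta g$ are irreducible. Hence $\End(\bar f\beta f)\cong\Hom(\beta\oplus y\beta,\beta\oplus\beta y)$ has dimension $2$, and there are two irreducible summands $\beta',\beta''$. By Frobenius reciprocity, both $f\beta'$ and $f\beta''$ contain $\beta f$. Their sum is $(\one\oplus y)\beta f\cong\beta f\oplus\beta f\oplus\beta g$. So one of them is isomorphic to $\beta f$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $\cB$ and $\cF$ be commuting pieces with markings $b$ and $f$.
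\begin{enumerate}[(i)]
\item $f$ links $\cB$ to a piece $\cB^f$, and $b$ links $\cF$ to a piece $\cF^b$.
\item There are markings $b'$ of $\cB^f$ and $f'$ of $\cF^b$ with a common end such that $fb'\cong bf'$ and $\bar bf\cong f'\bar b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma \ref{lem:descent} with $y=\phi$ gives $\bar f\beta f\cong\beta'\oplus\beta''$ with $f\beta'\cong\beta f$. The summands have dimensions $m-1$ and $(m-1)^2$, so $\beta'$ is self-dual. Let $\cB^f$ be the subcategory it generates. Let $\mathcal M$ be the category of sums of summands of the objects $\beta^Nf\cong f\beta'^N$.

Since $\phi\notin\cB$, the functor $x\mapsto xf$ is an equivalence $\cB\to\mathcal M$. We have $X_f\notin\cB^f$. Otherwise the summand $g$ of $fX_f$ would be isomorphic to $xf$ for an irreducible $x\in\cB$ of dimension $m-2$. So $y\mapsto fy$ is an equivalence $\cB^f\to\mathcal M$. Combining the two gives a monoidal equivalence $x\mapsto x'$ from $\cB$ to $\cB^f$ with $xf\cong fx'$. Thus $\cB^f$ is a piece and $f$ links $\cB$ to it. The other claim is symmetric; let $\phi'$ denote the standard object of $\cF^b$.

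(ii) Choose a marking $b'$ of $\cB^f$ and put $z=fb'$. Then
\[
z\bar z\cong f(\one\oplus\beta')\bar f\cong\one\oplus\beta\oplus\phi\oplus\beta\phi .
\]
So $z$ is irreducible, and the part of $z\bar z$ in $\cB$ is $\one\oplus\beta$. By (K2), $z\cong bf'$ for some irreducible $f'$ of dimension $\sqrt m$. Write $f'\bar f'\cong\one\oplus y$, so that $d(y)=m-1$. Then $by\bar b\cong\phi\oplus\beta\phi$, and so $y$ has a summand in common with $\bar b\phi b$. The latter is the sum of $\phi'$ and an irreducible of dimension $(m-1)^2$. Hence $y\cong\phi'$, and $f'$ is a marking of $\cF^b$.

Finally, $\bar bf$ is irreducible and has the same dimension as $f'\bar b'$. Since $\Hom(\bar bf,f'\bar b')\cong\Hom(fb',bf')\neq0$, the two are isomorphic.
\end{proof}

The next lemma says that a link can be taken apart one marking at a time.

\begin{lemma}\label{lem:peel}
Let $f$ be a marking of $\cF$, and suppose that $z=fz_1$ links $\cB$ to $\cC$. Then $\cB$ and $\cF$ are distinct and commute, and $z_1$ links $\cB^f$ to $\cC$.
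\end{lemma}

\begin{proof}
We have $\phi\subseteq f\bar f\subseteq z\bar z$, so $z\subseteq\phi z$. By transversality, $\cB\neq\cF$. Moreover
\[
\beta\phi\beta\phi\, z\supseteq\beta\phi\beta\, z\cong\beta\phi\, z\gamma\supseteq\beta z\gamma\supseteq z .
\]
By Lemma \ref{lem:powers}, some power of $\beta\phi\beta\phi$ is reducible. By Lemma \ref{lem:pair}, the two pieces commute.

For good $x\in\cB$ and $y\in\cC$, the products $fx'z_1\cong xz$ and $fz_1y\cong zy$ are irreducible. So $z_1$ is transverse to $(\cB^f,\cC)$. From $z\subseteq\beta z\gamma\cong f\beta'z_1\gamma$ we see that $\beta'z_1\gamma$ has a summand in common with $\bar fz$. Now
\[
d(\bar fz)=m\,d(z_1)<(m-1)^2d(z_1)=d(\beta'z_1\gamma).
\]
Hence $\beta'z_1\gamma$ is reducible, and Lemma \ref{lem:goursat} applies.
\end{proof}

\section{The alternative}

We now prove Theorems \ref{A} and \ref{B}. Let $n\geq8$, and assume $\bar G=S_n$ unless stated otherwise. At $D$ there are two pieces, $\cA$ and $\theta\cA\theta$. They describe the local symmetries at the two ends of an edge.

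\subsection{The group-theoretical case}

\begin{lemma}\label{lem:gt}
If $\theta\cA\theta=\cA$, then $G$ is group-theoretical.
\end{lemma}

\begin{proof}
Realise $\one\oplus\alpha$ on the span of the $e_i\ot e_j$ with $i\neq j$, where both actions of $D$ go through the first index. Its matrix coefficients are $p_{ik}p_{jl}$. The bimodules $\theta(\one\oplus\alpha)$ and $(\one\oplus\alpha)\theta$ live on the same space, with coefficients $u_{ik}p_{jl}$ and $p_{jl}u_{ik}$ respectively.

By hypothesis there is an isomorphism $\theta\alpha\to\alpha\theta$. After restriction to $S_n$ it is an endomorphism of the irreducible bimodule $\alpha$, so it is a multiple of the identity map. The identity map is also an intertwiner on the summand $\theta$. Hence $u_{ik}p_{jl}=p_{jl}u_{ik}$ for $i\neq j$ and $k\neq l$. For $i=j$ or $k=l$ this holds already in $H_n^+$.
\end{proof}

\subsection{Paths}
Let $P$ be the Q-system in $\Rep(\bar G)$ of functions on the pairs $(i,j)$ with $i\neq j$. Let $\iota_1$ and $\iota_2$ be $P$ viewed as a $D$-$P$-bimodule through the first and the second coordinate. Both are markings of $\cA$, and $\iota_1\bar\iota_2\cong X$. We define \emph{level $1$} by
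\[
\cB_1=\cA,\qquad b_1=\iota_2,\qquad \cF_1=\theta\cA\theta,\qquad f_1=\theta\iota_1 .
\]

Suppose that level $i$ is given, consisting of two pieces $\cB_i,\cF_i$ at one Q-system and markings $b_i,f_i$ with a common end. If the pieces are distinct and commute, Lemma \ref{lem:square} produces \emph{level $i+1$}. It has the pieces $\cB_{i+1}=\cB_i^{f_i}$ and $\cF_{i+1}=\cF_i^{b_i}$, and its markings satisfy
\begin{equation}\label{eq:square}
f_ib_{i+1}\cong b_if_{i+1},\qquad \bar b_if_i\cong f_{i+1}\bar b_{i+1}.
\end{equation}
Otherwise the construction stops. One may picture level $i$ as a path with $i$ edges. The pieces are the symmetries at its back and its front, and the markings add an edge there.

Put $\nu_i=f_i\bar b_i$, so that $\nu_1\cong\theta X$. If level $i+1$ exists, then \eqref{eq:square} gives
\begin{equation}\label{eq:nu}
\nu_i^{\,j}\cong f_i\,\nu_{i+1}^{\,j-1}\,\bar b_i\qquad(j\geq1).
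\end{equation}

\begin{lemma}\label{lem:distinct}
If $\cB_1\neq\cF_1$, then $\cB_i\neq\cF_i$ at every level that exists.
\end{lemma}

\begin{proof}
Put $X_1=X$ and $X_{i+1}=X_{f_i}$. We show by induction that $\phi_iX_i\phi_i$ is irreducible at every level that exists.

Let $i=1$. If $\cF_1\subseteq\cL$, then $\phi_1\in\cA$ by (L1), and so $\cF_1=\cA$. Thus $\cF_1\not\subseteq\cL$, and $X$ is transverse to $(\cF_1,\cF_1)$ by (P). Suppose that $X$ links $\cF_1$ to itself. By (L3), Lemma \ref{lem:descent} applies to $f=\bar\iota$ and $y=X$. It yields a representation $\rho$ of $G$ with $\bar\iota\rho\cong\phi_1\bar\iota$. By (L4), the restriction of $\rho$ to $S_n$ extends the representation $[n-2,1]$ of $S_{n-1}$. This is impossible, as a representation of $S_n$ of dimension $n-2$ is a sum of one-dimensional ones. So $\phi_1X\phi_1$ is irreducible by Lemma \ref{lem:goursat}.

For the induction step we need
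\begin{equation}\label{eq:X}
X_{i+1}\subseteq\bar b_iX_ib_i .
\end{equation}
For $i=1$, the right-hand side is the bimodule of functions on the pairs $((k,l),(k',l'))$ of points of $P$ with $l\neq l'$, and $X_2$ is the part where $k=k'$. For $i\geq2$, \eqref{eq:square} gives
\[
\bar f_{i-1}f_{i-1}b_i\cong\bar f_{i-1}b_{i-1}f_i\cong b_i\bar f_if_i .
\]
So $X_ib_i\cong b_iX_{i+1}$, which implies \eqref{eq:X}.

By (M2), $X_{i+1}$ is transverse to $(\cF_{i+1},\cF_{i+1})$. Suppose that it links $\cF_{i+1}$ to itself. Since $b_i$ links $\cF_i$ to $\cF_{i+1}$, we obtain
\[
X_{i+1}\subseteq\phi_{i+1}X_{i+1}\phi_{i+1}\subseteq\bar b_i\,(\phi_iX_i\phi_i)\,b_i .
\]
Then the irreducible bimodule $\phi_iX_i\phi_i$ is a summand of $b_iX_{i+1}\bar b_i$. But the first has dimension at least $(m-1)^3$ and the second has dimension $m(m-1)$. This contradiction and Lemma \ref{lem:goursat} complete the induction.

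Finally, $f_i$ links $\cB_i$ to $\cB_{i+1}$, so $\beta_{i+1}$ commutes with $\bar f_if_i\cong\one\oplus X_{i+1}$. Hence $\beta_{i+1}X_{i+1}\beta_{i+1}$ contains $X_{i+1}$ and is reducible. Therefore $\beta_{i+1}\not\cong\phi_{i+1}$, and the pieces are distinct.
\end{proof}

\begin{theorem}\label{thm:irr}
If $G$ is not group-theoretical, then all powers of $\theta X$ and all representations $u^{(k)}$ are irreducible. If $G$ is group-theoretical, then $u^{(3)}$ is reducible.
\end{theorem}

\begin{proof}
If the $p_{ij}$ are central, then $u_{ij}u_{kl}u_{i'j'}=0$ whenever exactly one of the equalities $i=i'$ and $j=j'$ holds. So the reduced indices with $i_1=i_3$ span a proper subrepresentation of $u^{(3)}$.

Now let $G$ not be group-theoretical. By Lemmas \ref{lem:gt} and \ref{lem:distinct}, the two pieces are distinct at every level that exists. Put $t_j=\theta(X\theta)^j$, which is self-dual. We prove by induction on $j\geq0$ that
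\begin{equation}\label{eq:ind}
t_j \text{ is irreducible and } t_j\bar t_j\text{ has no non-trivial summand in }\cL .
\end{equation}
This is clear for $t_0=\theta$. Assume it for $j$. Then $yt_j$ and $t_jy$ are irreducible for all irreducible $y\in\cL$. In particular $t_{j+1}=t_jX\theta$ is irreducible.

Suppose that a non-trivial irreducible $y\in\cL$ is a summand of $t_{j+1}\bar t_{j+1}\cong t_jX^2\bar t_j$. Then $yt_j\cong t_jy'$ for some irreducible $y'\subseteq X^2$. By \eqref{eq:ind} we have $y'\not\cong\one$, so $d(y)=d(y')>1$ by (L2). We have $y^Nt_j\cong t_jy'^N$ for all $N$. So, again by (L2), $\alpha t_j\cong t_jy''$ for some irreducible $y''\in\cL$. As $d(y'')=m-1$, it is a good object of $\cA$ by (L1). Since $\alpha t_jy''$ contains $t_j$, Lemma \ref{lem:goursat} shows that $t_j$ links $\cA$ to itself. Hence $\nu_1^{\,j}\cong t_j\theta$ links $\cB_1$ to $\cF_1$.

Suppose in general that $\nu_i^{\,l}$ links $\cB_i$ to $\cF_i$, with $l\geq1$. This bimodule begins with the marking $f_i$. By Lemma \ref{lem:peel} and \eqref{eq:nu}, level $i+1$ exists and $\nu_{i+1}^{\,l-1}\bar b_i$ links $\cB_{i+1}$ to $\cF_i$. Applying Lemma \ref{lem:peel} to the dual of this link, we find that $\nu_{i+1}^{\,l-1}$ links $\cB_{i+1}$ to $\cF_{i+1}$. After $j$ such steps, $\one$ links $\cB_{j+1}$ to $\cF_{j+1}$. So these pieces are equal, a contradiction. This proves \eqref{eq:ind} for all $j$.

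Thus all powers of $\nu=\theta X$ are irreducible. By \eqref{eq:uk},
\[
\End(u^{(k)})\cong\Hom\bigl((\one\oplus X)t_{k-1},\,t_{k-1}(\one\oplus X)\bigr)\cong\Hom\bigl(t_{k-1}\oplus\bar\nu^k,\;t_{k-1}\oplus\nu^k\bigr).
\]
The irreducibles $\nu^k$ and $\bar\nu^k$ have larger dimension than $t_{k-1}$, and $\Hom(\bar\nu^k,\nu^k)\cong\Hom(\one,\nu^{2k})=0$. So $\End(u^{(k)})=\CC$.
\end{proof}

\subsection{The Kesten bound}
The number $\|\chi\|$ is the norm of left multiplication by $u$ on $\ell^2(\Irr G)$. Let $\Omega$ be the countable set of classes of irreducible $D$-$\CC$-bimodules. Left multiplication by $\iota$ is an operator $A\colon\ell^2(\Omega)\to\ell^2(\Irr G)$ with $\|A\|\leq d(\iota)=\sqrt n$, and $A^*$ is left multiplication by $\bar\iota$. Left multiplication by $\theta$ is a self-adjoint unitary $\Theta$ on $\ell^2(\Omega)$. By \eqref{eq:uk},
\begin{equation}\label{eq:norm}
\|\chi\|=\|A\Theta A^*\| .
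\end{equation}
This formula does not use the assumption $\bar G=S_n$.

\begin{theorem}\label{thm:kesten}
If $G$ is not group-theoretical, then $\|\chi\|\leq2\sqrt{n-1}$.
\end{theorem}

\begin{proof}
For $z,z'\in\Omega$ draw an arrow $z\to z'$ if $z'\subseteq\theta Xz$. By Theorem \ref{thm:irr} and Lemma \ref{lem:powers}, applied to the powers of $\theta X$, there is no directed cycle. Extend the resulting partial order to a total order and embed it in $\mathbb Q$. This gives a function $h_0$ which decreases strictly along arrows.

By Frobenius reciprocity, $z\mapsto\theta z$ reverses all arrows. So $h(z)=h_0(z)-h_0(\theta z)$ also decreases strictly along arrows, and $h(\theta z)=-h(z)$. If $z'\subseteq Xz$, then $z\to\theta z'$, and so $h(z)+h(z')>0$. Since $A^*A$ is multiplication by $\one\oplus X$, it follows that $A$ is isometric on $\ell^2(\{h\leq0\})$.

Let $\xi$ be a unit vector, and split $\eta=A^*\xi$ as $\eta_++\eta_0+\eta_-$ according to the sign of $h$. Then $\|\eta\|^2\leq n$ and $\|\eta_0\|^2+\|\eta_-\|^2\leq1$. With $t=\sqrt{n-1}$ we get
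\begin{align*}
|\langle\Theta\eta,\eta\rangle|&\leq2\|\eta_+\|\|\eta_-\|+\|\eta_0\|^2
\leq t^{-1}\|\eta_+\|^2+t\bigl(\|\eta_-\|^2+\|\eta_0\|^2\bigr)\\
&\leq t^{-1}n+(t-t^{-1})=2t .
\end{align*}
The claim follows from \eqref{eq:norm}.
\end{proof}

\begin{corollary}\label{cor:amenable}
Let $\bar G\in\{S_n,S_n^+\}$. If $G$ is not group-theoretical, then $\|\chi\|\leq2\sqrt{n-1}$ and $G$ is not coamenable. Consequently Theorem \ref{B} holds.
\end{corollary}

\begin{proof}
If $\bar G=S_n^+$, then $AA^*$ is multiplication by $p$, which has norm $4$ by \cite{Ba99b}. So \eqref{eq:norm} gives $\|\chi\|\leq4<2\sqrt{n-1}$. If $\bar G=S_n$, use Theorem \ref{thm:kesten}.

A coamenable $G$ has $\|\chi\|=n$ by the Kesten criterion \cite{Ba99a}, and finite quantum groups are coamenable. So in both cases of Theorem \ref{B} the quantum group is group-theoretical, and $C(G)\cong C^*(W/N)\Join C(S_n)$ by \cite[Thm.~3.1]{RW15}. As an algebra this is $C^*(W/N)\ot C(S_n)$, with the product Haar state. It is finite or coamenable exactly when $W/N$ is finite or amenable.
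\end{proof}

\section{Quantum groups from automorphism groups of the tree}

In this section we prove Theorem \ref{C}. Write $W=\langle a_1,\dots,a_n\rangle$. The tree $T$ has vertex set $W$, root $e$ and edges $\{v,va_i\}$. The group $W\rtimes S_n$ acts on it by left translations and permutations of the letters.

\begin{definition}
Let $W\rtimes S_n\subseteq L\subseteq\Aut(T)$ be a closed subgroup and let $K=L_e$. Then $L=KW$ and $K\cap W=1$, so $W$ acts on $K\cong L/W$. The generator $a_i$ sends $g$ to $a_iga_j$, where $g(a_j)=a_i$. Let $\cO(K)$ be the algebra of locally constant functions on $K$, and let $q_{vw}$ be the indicator function of $\{g\mid g(w)=v\}$. We define $G_L$ by
\[
\cO(G_L)=\cO(K)\rtimes W,\qquad u_{ij}=q_{a_ia_j}\,a_i .
\]
\end{definition}

This is the bicrossed product of the matched pair $(W,K)$, see \cite{FMP17}. Its Haar state is the canonical faithful trace of the crossed product. With $p_{ij}=q_{a_ia_j}$, the action is given by
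\begin{equation}\label{eq:action}
a_i\,q_{vw}\,a_i=\sum_jp_{ij}\,q_{a_iv,\,a_jw}.
\end{equation}

For reduced words $v=a_{i_1}\cdots a_{i_k}$ and $w=a_{j_1}\cdots a_{j_k}$ put $u_{vw}=u_{i_1j_1}\cdots u_{i_kj_k}$. These are the coefficients of $u^{(k)}$. By \eqref{eq:action} we have $u_{vw}=q_{vw}v$, so the $u_{ij}$ generate $\cO(G_L)$. The points of $S_n\subseteq K$ are fixed by $W$, whence $S_n\subseteq G_L\subseteq H_n^+$. Every monomial in the $u_{ij}$ is a projection times a unitary, and so a partial isometry.

\begin{theorem}\label{thm:tree}
Let $n\geq8$. The map $L\mapsto G_L$ is a bijection from the closed groups $W\rtimes S_n\subsetneq L\subseteq\Aut(T)$ to those quantum groups $S_n\subseteq G\subseteq H_n^+$ which are not group-theoretical and in which all monomials are partial isometries. Each such $L$ is $2$-transitive on the boundary of $T$.
\end{theorem}

\begin{proof}
Since $q_{vw}=u_{vw}u_{vw}^*$, the quantum group $G_L$ determines $K$ and hence $L$. If the $p_{ij}$ are central, then $q_{vw}=p_{i_1j_1}\cdots p_{i_kj_k}$, which forces $K=S_n$. So $G_L$ is not group-theoretical for $L\neq W\rtimes S_n$. Each orbit of $K$ on the sphere of radius $k$ spans a subrepresentation of $u^{(k)}$. By Theorem \ref{thm:irr}, $K$ is therefore transitive on all spheres. This implies $2$-transitivity on the boundary \cite[Lemma 3.1.1]{BM00}.

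For surjectivity, let $G$ be as in the statement. Define $q_{vw}=u_{vw}u_{vw}^*\in\cO(G)$ for words of equal length, and $q_{vw}=0$ otherwise. A product of two projections is a partial isometry only if they commute. So the $q_{vw}$ are commuting projections, and in particular $\bar G=S_n$.

Both $u^{(k)}$ and its conjugate are unitary. So in each row and each column of $u^{(k)}$ the range projections sum to $1$, and so do the source projections. It follows that $(q_{vw})$ is a magic unitary on every sphere, and that $\Delta(q_{vw})=\sum_xq_{vx}\ot q_{xw}$. Also $q_{vw}\leq q_{v'w'}$ when $v',w'$ are prefixes of $v,w$ of equal length. Hence the $q_{vw}$ generate $\cO(K)$ for a closed subgroup $K\subseteq\Aut(T)_e$, which contains $S_n$.

Next we check \eqref{eq:action} in $\cO(G)$. We have $a_iq_{vw}a_i=\sum_ju_{ij}q_{vw}u_{ij}$. If $v$ does not begin with $a_i$ and $w$ does not begin with $a_j$, the $j$-th term is $q_{a_iv,a_jw}$, which lies below $p_{ij}$. If both do, it is $p_{ij}q_{a_iv,a_jw}$. In the remaining cases it vanishes, as does $q_{a_iv,a_jw}$. So \eqref{eq:action} holds, and $K$ is invariant under the action of $W$ on $\Aut(T)_e$. Thus $L=KW$ is a closed group, and there is a surjection $\cO(G_L)\to\cO(G)$ preserving $u$.

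It remains to show that this map is injective. Let $h$ be the Haar state of $G$. It restricts to the Haar measure of $K$, so it suffices to prove $h(\varphi u_{vw})=0$ for $\varphi\in\cO(K)$ and words of length $k\geq1$. Suppose this fails. As $u^{(k)}$ is irreducible, all its coefficients then lie in the commutative algebra $\cO(K)$. Distinct entries of a row or a column of $u^{(k)}$ consequently have product zero. So the reduced words of length $3k$ whose first $k$ and last $k$ letters agree span a proper subrepresentation of $u^{(3k)}$. This contradicts Theorem \ref{thm:irr}. Hence $G=G_L$, and $L\neq W\rtimes S_n$ because $G$ is not group-theoretical.
\end{proof}

\begin{remark}
Evaluation at the identity of $K$ maps the reduced C*-algebra of $G_L$ onto $C^*_r(W)$ and sends $\chi$ to $\sum_ia_i$. This element has norm $2\sqrt{n-1}$ by \cite{Ke59}. So every quantum group in Theorem \ref{thm:tree} attains the bound of Theorem \ref{thm:kesten}.
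\end{remark}

\section{Examples which are neither easy nor group-theoretical}

We close with two constructions based on the sign character. The first also shows that Theorem \ref{A} needs some lower bound on $n$.

\begin{example}
For $g\in\Aut(T)$ define the local permutation $\sigma(g,v)\in S_n$ by $g(va_j)=g(v)a_{\sigma(g,v)(j)}$. Let $L$ consist of those $g$ for which the sign of $\sigma(g,v)$ depends only on the parity of the length of $v$. This is a closed group strictly between $W\rtimes S_n$ and $\Aut(T)$.

For $n\geq8$, the quantum group $G_L$ is not easy. Indeed, by \cite{RW16} the only easy quantum group in Theorem \ref{thm:tree} is the largest one, $G_{\Aut(T)}$.

For $n=3$, a permutation is determined by its sign and one value, so $L_e$ has order $12$. Then $G_L$ is not group-theoretical, and yet $u^{(k)}$ is reducible for large $k$.
\end{example}

\begin{example}\label{ex:wild}
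Let $N$ be an $S_n$-invariant normal subgroup of $W$ consisting of words of even length. Start from $\cO(H_n^+)$ and make the $p_{ij}$ commute. Let $s\in C(S_n)$ be the sign character, and put
\[
c_i=a_isa_i,\qquad v_{ij}=u_{ij}su_{ij}=p_{ij}c_i .
\]
Then $v$ is a representation which satisfies the relations of $H_n^+$. Impose on $v$ the relations of the group-theoretical quantum group attached to $N$. That is, let the $c_i$ commute with all $p_{kl}$ and satisfy the relations in $N$. These relations generate a Hopf ideal, and they hold in $S_n$. We obtain a quantum group $S_n\subseteq G^N\subseteq H_n^+$.

Consider $\ell^2(W/N)\ot\ell^2(S_n)$. Let $C(S_n)$ act on the second factor by multiplication, and let $\tilde c_i$ be translation by $a_i$ on the first. Inside the range of $p_{ij}$, the joint eigenspaces of $(\tilde c_i,s)$ for $(1,-1)$ and for $(-1,1)$ are non-zero and have the same dimension. Let $u_{ij}$ be a self-adjoint partial isometry with square $p_{ij}$ which exchanges these two spaces and is the identity on the other two. Then $u_{ij}su_{ij}=p_{ij}\tilde c_i$, so we have a representation of $\cO(G^N)$ in which $c_i$ acts as $\tilde c_i$.

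In this representation $s$ is not central, and the $c_i$ generate $W/N$. So $G^N$ is not group-theoretical, and it determines $N$. The group $W\rtimes S_n$ is virtually a non-abelian free group, hence SQ-universal, and so there are uncountably many choices of $N$. By \cite{RW16}, only countably many of the $G^N$ can be easy.
\end{example}

\end{document}
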